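# First-Order Onset of Magnetism in a Nearly Antiferromagnetic Fermi Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal theory of the two-dimensional nearly antiferromagnetic Fermi liquid describes the paramagnet, and presumes that the spin-wave gap can be tuned to zero. I extend it to the ordered side, including spin fluctuations. When the number $N$ of hot spots is large, the energy contains a universal term $-a|M|^3$, where $M$ is the spin density wave gap. The coefficient $a$ is strictly positive for Ising, XY and Heisenberg spins, and for any non-nested geometry of the hot spots. If the local quartic coupling is weak, the transition is therefore first order, and it occurs before the $1/N$ expansion breaks down. I obtain the jump of $M$, the smallest attainable spin-wave gap, and the tricritical temperature. For fixed-length spins, a two-loop calculation indicates, under stated assumptions, that weak commensurate order is unstable to modulation. At the known fixed point near nesting, the cubic term has the opposite sign, and I find it in closed form.

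## I. Introduction

The theory reviewed by Sokol [1], due to Sachdev, Chubukov and Sokol [2], describes spin waves of velocity $c$ and gap $\Delta$ which decay into electron-hole pairs at a rate $\Gamma$. It predicts a universal crossover from $z=1$ to $z=2$ dynamics as $\Delta/\Gamma\to0$, ending at the critical point of Hertz and Millis [3]. Its scaling functions are restricted to the paramagnet, and the transition is assumed to be continuous.

Later work changed the description of the critical point. Abanov, Chubukov and Schmalian found that the fermions generate singular nonlocal interactions between spin fluctuations [4]. Metlitski and Sachdev [5], using a method of Lee [6], showed that the $1/N$ expansion fails at criticality. Schlief, Lunts and Lee obtained a controlled $z=1$ fixed point for nearly nested hot spots [7], and simulations in that regime find departures from $z=2$ [8]. For a general Fermi surface the problem has remained open.

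Here I ask whether the critical point is reached at all, by comparing the energies of the two phases. At large $N$ and weak quartic coupling, this comparison involves only scales at which the fermions are weakly coupled. The ordered state wins while $\Delta$ is still finite. The reason is that magnetic order redistributes the Landau damping in momentum space without changing its integral, apart from a term which shifts the critical coupling. The zero-point energy is concave in the damping, so the redistribution lowers it.

First-order transitions caused by fluctuations are an old idea [10]. They occur in metallic ferromagnets, where a cubic term appears in two dimensions [11]. That mechanism involves the long-wavelength soft modes of the Fermi liquid; Ref. [12] examines when it extends to antiferromagnets. First-order density wave transitions have also been proposed for $Q=2k_F$ [13] and for stripes with competing wavevectors [14]. The effect described below needs only ordinary hot spots and one commensurate wavevector. To my knowledge it has not been reported.

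## II. Spin Waves and Hot Spots

I use the standard low-energy form [4,5] of model B of Ref. [1]:

$$
\begin{aligned}
\mathcal L={}&\tfrac12\left[(\partial_\tau\boldsymbol\phi)^2+c^2(\nabla\boldsymbol\phi)^2+r\boldsymbol\phi^2\right]+\tfrac u4(\boldsymbol\phi^2)^2\\
&+\sum_{\rm pairs}\Big[\sum_{i=1,2}\psi_i^\dagger(\partial_\tau-i\mathbf v_i\cdot\nabla)\psi_i+g\boldsymbol\phi\cdot(\psi_1^\dagger\boldsymbol\sigma\psi_2+{\rm h.c.})\Big].
\end{aligned}\tag{1}
$$

The field $\boldsymbol\phi$ has $n=1,2$ or $3$ components, and its momentum is measured from $\mathbf Q$. There are four pairs of hot spots, $j=1,\dots,4$, related by $90^\circ$ rotations. Each has $N/8$ flavors, so $N=8$ in the cuprates. The velocities $\mathbf v_{1,2}$ have magnitude $v_F$ and enclose an angle $0<\theta<\pi$.

Define

$$
J=v_F^2\sin\theta,\qquad \Gamma=\frac{Ng^2}{2\pi J},\qquad E=\frac{\Gamma v_F^2}{c^2},\qquad \hat u=\frac{u}{\Gamma c^2}.\tag{2}
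$$

Here $J$ is the Jacobian from $\mathbf k$ to $\epsilon_i=\mathbf v_i\cdot\mathbf k$. The scale $E$ is the frequency below which damping dominates dispersion for modes with $v_Fq\sim\omega$.

In the paramagnet, the leading propagator at Matsubara frequency $\omega$ is that of Ref. [1],

$$
D^{-1}=\Delta^2+c^2q^2+\omega^2+\Gamma|\omega|.
$$

Constant shifts are absorbed into $r$, so that $r=\Delta^2$ to the accuracy needed. The fermions become strongly coupled when $\Delta^2/\Gamma$ falls to $E/N^2$ [4,5].

I take $N\to\infty$ at fixed $\theta$ and $c/v_F$. Throughout, except in Sec. V B, $\ll$ means smaller by some power of $N$.

## III. Landau Damping in the Ordered State

Consider a uniform field $\phi\hat{\mathbf z}$, and put $M=g\phi$. The longitudinal mode and the $n-1$ transverse modes have propagators

$$
D_\alpha^{-1}=r_\alpha+c^2q^2+\omega^2+\Gamma|\omega|\rho_\alpha,\qquad r_\parallel=r+3u\phi^2,\quad r_\perp=r+u\phi^2,\tag{3}
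$$

where

$$
\rho_{\parallel,\perp}=\frac14\sum_j(1+4t_j)^{\pm1/2},\qquad 
t_j=\frac{M^2}{a_1a_2},\qquad a_i=|\omega|+i\mathbf v_i^{\,j}\cdot\mathbf q.\tag{4}
$$

Upper signs refer to the longitudinal mode. The damping in the ordered state was studied in limiting cases in Ref. [2], and at finite wavevector by Vekhter and Chubukov [9]. I derive it here because its analytic structure is needed at all temperatures.

For one pair, let $z_i=\nu+i\epsilon_i$, with $\nu$ a fermionic frequency. The Green function for spin $s=\pm1$ is

$$
G_s=-\frac{1}{z_1z_2+M^2}\begin{pmatrix}iz_2&sM\\ sM&iz_1\end{pmatrix}.\tag{5}
$$

For $\omega>0$ and $k+l\ge2$, contour integration gives

$$
\int\frac{d\epsilon_i}{2\pi}\frac{1}{z_i^k(z_i+a_i)^l}
=\Theta(-\nu)\Theta(\nu+\omega)\,(-1)^k\binom{k+l-2}{k-1}a_i^{1-k-l}.\tag{6}
$$

This vanishes if $k$ or $l$ is zero. The mean-field energy of the fermions, an integral of $\ln(1+M^2/z_1z_2)$, is therefore purely quadratic in $M$.

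With $z_i'=z_i+a_i$, the bubble of one pair and one flavor is

$$
\Pi=2g^2T\sum_\nu\int\frac{d\epsilon_1d\epsilon_2}{(2\pi)^2J}\,
\frac{\pm2M^2-z_1z_2'-z_1'z_2}{(z_1z_2+M^2)(z_1'z_2'+M^2)}.
$$

At $M=0$ it equals $g^2\omega/\pi J$ plus a constant. Every higher term in $M^2$ converges absolutely. Using Eq. (6) and $T\sum_\nu\Theta\Theta=\omega/2\pi$, the term of order $M^{2m}$ is $(g^2\omega/\pi J)(-t)^m$ times

$$
2\sum_k\left[\binom{m-1}{k-1}\binom{m-1}{k}\mp\binom{m-1}{k}^2\right]
=2\left[\binom{2m-2}{m}\mp\binom{2m-2}{m-1}\right].
$$

These are the coefficients of $(-t)^m$ in $(1+4t)^{\pm1/2}$. The series converges for $M<\pi T$. Neither $z_1z_2$ nor $a_1a_2$ is ever a negative real number, so both sides continue analytically to all real $M$. Summing over pairs and flavors gives Eq. (4).

Two properties follow.

**Positivity.** The square roots have positive real parts, and opposite pairs give complex conjugates. Hence $\rho_\alpha>0$.

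**Sum rule.** Write $\delta_\alpha=\rho_\alpha-1$, and let $\delta^{(2)}_\alpha=\pm\frac12\sum_jt_j$ be its part of order $M^2$. For every $\omega\ne0$,

$$
\int d^2q\,\big(\delta_\alpha-\delta^{(2)}_\alpha\big)=0.\tag{7}
$$

Indeed, $(1+4t)^{\pm1/2}-1\mp2t$ is analytic for ${\rm Re}\,a_1\geq|\omega|$ and decays as $(a_1a_2)^{-2}$. The contour for $\mathbf v_1\cdot\mathbf q$ can be closed without enclosing a singularity.

I also use the representation

$$
t_j=M^2\int_0^\infty ds_1ds_2\,e^{-|\omega|(s_1+s_2)-i\mathbf q\cdot(s_1\mathbf v_1+s_2\mathbf v_2)}.\tag{8}
$$

It shows that $t_j$ in real space equals $(M^2/J)e^{-|\omega|(s_1+s_2)}$ inside the wedge spanned by the two velocities, and vanishes outside.

## IV. Universal Theory of the Transition

The main result is the free energy density

$$
J\,[V(M)-V(0)]=\mu(T)M^2+bM^4-T^3\Psi(M/T,\theta),\tag{9}
$$

with

$$
\mu(0)=\mu=\frac{N\Delta^2}{4\pi\Gamma},\qquad b=\frac{\hat uN^2}{16\pi^2E\sin\theta}.
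$$

The last term is universal:

$$
T^3\Psi=\frac J2\,T\sum_{\omega\ne0}\int\frac{d^2q}{(2\pi)^2}\big[h(\delta_\parallel)+(n-1)h(\delta_\perp)\big],\qquad h(x)=x-\ln(1+x).\tag{10}
$$

Since $h(x)>0$ for $x\neq0$, it is strictly positive for $M\ne0$. At $T=0$, rescaling $\omega$ and $q$ by $M$ gives

$$
J\,[V(M)-V(0)]=\mu M^2-a|M|^3+bM^4,\qquad a>0.\tag{11}
$$

The number $a$ is the integral (10) at $T=0$, $M=1$. It depends only on $n$ and $\theta$.

These equations apply when

$$
\hat u\ll1/N,\qquad E/N\ll\mu\lesssim M\ll E,\qquad bM^2,\ T\lesssim M.\tag{12}
$$

I derive them at one loop, estimate the remaining diagrams, and then draw the consequences.

### A. One loop

The tree-level energy $r\phi^2/2+u\phi^4/4$ gives $\mu$ and $b$. The one-loop term is

$$
\frac12\sum_\alpha T\sum_\omega\int\frac{d^2q}{(2\pi)^2}\ln D_\alpha^{-1}.
$$

Introduce

$$
w_\alpha=\frac{\Gamma|\omega|}{r_\alpha+c^2q^2+\omega^2+\Gamma|\omega|},\qquad 0\le w_\alpha\le1.
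$$

Suppressing the index on $w$ and $\delta$, one has the identity

$$
\ln D_\alpha^{-1}=\ln(r_\alpha+c^2q^2+\omega^2+\Gamma|\omega|)+w\delta^{(2)}+w(\delta-\delta^{(2)})-h(w\delta).\tag{13}
$$

The first term belongs to the Hertz-Millis theory. Besides shifting $r$, it corrects $\mu$ and $b$ by relative amounts $\hat u\ln N$.

The second term is $M^2$ times a function of $r_\alpha$ and $T$. Its value at $r_\alpha=0$ is absorbed into $\mu(T)$. To bound the rest, note that $w$ in real space is positive and decreases with $r_\alpha$, while $t_j$ lies between $0$ and $M^2/J$. The remainder is thus at most of order

$$
\frac{M^2}{J}\int d\omega\,\big[w|_{r_\alpha=0}-w\big]_{q=0}\sim\frac{M^2r_\alpha}{J\Gamma}\ln\frac{\Gamma^2}{r_\alpha}.
$$

This is smaller than the tree-level energy by $(\ln N)/N$.

In the last two terms, measure $\omega$ and $v_Fq$ in units of $M$. Conditions (12) give $r_\alpha\lesssim\Gamma M/N$ and $M\ll E\sim\Gamma$, so $w\to1$ pointwise. The two terms are bounded in magnitude by $|\delta-\delta^{(2)}|$ and $h(\delta)$. Both bounds are integrable, as follows.

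* Where all $|t_j|<1/8$, they are $O(\sum_j|t_j|^2)$. The momentum integral over this region is $O(\omega^{-2})$ at large $\omega$ and $O(|\ln|\omega||)$ at small $\omega$.
* The region $|a_1a_2|\le8$ has bounded $\omega$, and area $O(1+|\ln|\omega||)$ at fixed $\omega$. There $|t|$ integrates to $O(1+\ln^2|\omega|)$. The factor $|1+4t|^{-1/2}$ has an integrable inverse square root singularity.
* In the same region, $\pi-|\arg t|\ge|\omega/a_1|\ge\omega^2/8$. The real part of each square root therefore exceeds a constant times $\omega^2$ times its modulus. Hence $-\ln\rho$ adds only a logarithm.

Dominated convergence now allows one to set $w=1$. The third term of Eq. (13) vanishes by the sum rule (7), and the fourth gives Eq. (10).

At $T>0$ the same argument applies to the Matsubara sum. The mode $\omega=0$ contributes $Tr_\alpha/c^2$, up to logarithms. This is smaller than $M^3/J$ by $E/NM$.

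### B. Higher loops

Naive counting of powers of $N$ is insufficient, because a diagram is enhanced when all its fermions can stay on the Fermi surface. I use the power counting of Refs. [5,6], which holds up to logarithms.

Regard fermion loops as vertices of the field $\boldsymbol\Phi=g\boldsymbol\phi$. Consider a connected diagram with $\ell$ boson loops, $U$ local quartic vertices, and at least one external leg $M$. Let its frequencies be of order $\omega<E$, and put $\Lambda=\sqrt{E/\omega}$.

A boson line is of order $J/N\omega$ for $v_Fq\lesssim\Lambda\omega$, and decays beyond that. A fermion loop gives a factor $N$. A local vertex gives $N(\hat uN/\Lambda^2)$ in the same units. Integration over a fermion energy gives at most a logarithm. Apart from its external legs, the diagram is therefore of order

$$
(\omega^3/J)\,N^{1-\ell}\Lambda^d\,(\hat uN/\Lambda^2)^U.
$$

Here $d$ is the dimension of the linear space of loop momenta on which all fermions lie on their Fermi lines. It satisfies

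$$
d\le\ell+2U.\tag{14}
$$

To prove this, choose a vector $\mathbf e$ which is not perpendicular to any Fermi line. Impose $\mathbf e\cdot\mathbf p=0$ on the $\ell$ independent boson momenta, and hence on all of them. Then $\mathbf e\cdot\mathbf k$ is constant around each fermion loop.

This quantity fixes a point on each Fermi line. All $\psi_1$ lines of a loop therefore have one momentum $\mathbf k_1$, all $\psi_2$ lines have one momentum $\mathbf k_2$, and every attached boson carries $\pm(\mathbf k_1-\mathbf k_2)$. If one of these bosons has zero momentum, then $\mathbf k_1=\mathbf k_2=0$, because the two Fermi lines meet only at the hot spot.

At a local vertex with one vanishing momentum, two further conditions make all four vanish. Starting from an external leg, one finds that every momentum in the diagram is zero. At most $\ell+2U$ conditions were used, which proves Eq. (14).

The $M$-dependent part of the energy carries a factor $(M/\omega)^2$. For $\omega\gg M$ this is the leading Taylor term. For $\omega\ll M$ it reflects the area $M^2/J$ of the reconstructed region. Each logarithmic interval of frequency thus contributes at most

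$$
\frac{N\omega M^2}{J}\,\lambda(\omega)^\ell(\hat uN)^U,\qquad \lambda(\omega)=\sqrt{\frac{E}{N^2\omega}}.\tag{15}
$$

The growth of $\lambda$ stops at $\omega\sim\Delta^2/\Gamma$, where $\lambda^2\sim E/N\mu\ll1$. The ordered minimum has no transverse mass, but this matters only for $v_Fq\ll M$, where Goldstone modes couple through their gradients. Frequencies above $E$ shift $\mu$, and change $b$ by $O(1/E)$.

All terms with $\ell\ge2$ are consequently of order $EM^2/NJ$ or less, up to logarithms. They are smaller than the cubic term by $E/NM$. The failure of the expansion found in Ref. [5] concerns energies below $E/N^2$ at a massless point, which conditions (12) exclude.

### C. First-order transition

Take $N^{-2}\ll\hat u\ll N^{-1}$. The two minima of Eq. (11) are degenerate at $\mu=a^2/4b$. There the order parameter jumps from zero to

$$
M_*=\frac{a}{2b}=\frac{8\pi^2a\sin\theta}{\hat uN^2}\,E.\tag{16}
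$$

Both $M_*$ and the corresponding $\mu=aM_*/2$ satisfy Eq. (12). The paramagnet ceases to be the ground state at the finite gap given by

$$
\frac{\Delta_*^2}{\Gamma}=\frac{2\pi a}{N}\,M_*.\tag{17}
$$

This relation connects the relaxation rate on one side of the transition with the order on the other, and contains neither $u$ nor $c$. The $T=0$ correlation length of the equilibrium paramagnet cannot exceed $c/\Delta_*$. A nonuniform state of still lower energy would only strengthen this bound.

If $\hat u\lesssim N^{-2}$, the ordered minimum lies outside the range (12), but the conclusion survives. At $M=E/\sqrt N$ and $\mu=aM/2$, Eq. (11) applies and is negative. The paramagnet has again lost while its gap is finite.

Thus, for all $\hat u\ll1/N$, the $z=2$ critical point is preempted. So is the non-Fermi-liquid regime below $E/N^2$.

This is the natural range for an itinerant magnet at weak coupling. If $u$ comes from fermions at the bandwidth $W$, then $b\sim N/W$ and $\hat uN\sim E/W$. The condition on $\hat u$ is simply $E\ll W$.

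### D. Tricritical temperature

For $M$ small compared with $T$, one has $h(\delta_\alpha)\simeq\frac18(\sum_jt_j)^2$ for every component. By Parseval's theorem and Eq. (8), each wedge contributes $M^4/4J\omega^2$ to $\int d^2q\,(\sum_j t_j)^2/(2\pi)^2$.

For $\theta\le\pi/2$ the four wedges do not overlap. For $\theta>\pi/2$, put $\zeta=\tan(\theta/2)$. Each of the eight ordered pairs of adjacent wedges then adds

$$
\frac{M^4}{J^2}\int_{0<x/\zeta<y<\zeta x}dx\,dy\;e^{-|\omega|(x+y)/[v_F\cos(\theta/2)]}
=\frac{M^4}{J\omega^2}\,\frac{\zeta-1}{2\zeta(\zeta+1)}.
$$

Since $T\sum_{\omega\ne0}\omega^{-2}=1/(12T)$, the quartic coefficient in Eq. (9) is $b(1-T_t/T)$, where

$$
T_t=\frac{n}{192\,b}\left[1+\frac{4\max(\zeta-1,0)}{\zeta(\zeta+1)}\right].\tag{18}
$$

Below $T_t\sim M_*$ this coefficient is negative, and the onset is discontinuous. The statement excludes a narrow region near $T_t$ where classical fluctuations matter. For $n\ge2$ and $T>0$, the quantity which jumps is the local amplitude of the order.

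## V. Other Limits

### A. Fixed-length limit

The sigma model of Ref. [2] has a running coupling $\hat u\sim1/\ln(\Gamma/\Delta)$, which violates Eq. (12). Its weakly ordered states have $M\ll E/N$, where the two-loop term exceeds the cubic one. I now calculate this term.

There are two kinds of two-loop diagram with $U=0$ and $d=2$. One inserts self-energies on a hot-spot line. These shift $\nu$ without changing its sign, and give no nonanalytic term by Eq. (6).

The other consists of two fermion triangles joined by three bosons, with momenta $p$, $p'$ and $-p-p'$. In each triangle, one line is the off-diagonal element of Eq. (5). The other two are free lines far from the hot spot. Taking their poles gives the vertex

$$
S_3=\frac{NM}{8\pi J}\sum_j\int_{p,p'}\frac{F\,\tau^{zklm}}{AA'+M^2}\,\Phi^k_p\Phi^l_{-p-p'}\Phi^m_{p'},
$$

where

$$
\tau^{iklm}=\delta_{ik}\delta_{lm}-\delta_{il}\delta_{km}+\delta_{im}\delta_{kl},\qquad F=|\omega|+|\omega'|-|\omega+\omega'|,
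$$

$$
A=|\omega|+i\,{\rm sgn}(\omega)\,\mathbf v_1\cdot\mathbf p,\qquad A'=|\omega'|+i\,{\rm sgn}(\omega')\,\mathbf v_2\cdot\mathbf p'.
$$

To first order in $M$, this agrees with the four-boson vertex of Refs. [4,5].

In $V_2=-\frac12\langle S_3^2\rangle$, only the four contractions of a pair with its opposite are enhanced. The spin sum is $3n-2$. The integrals across the two Fermi lines give

$$
\int\frac{d\,{\rm Im}A\;d\,{\rm Im}A'}{|AA'+M^2|^2}=\frac{\pi^2}{\sqrt{|\omega\omega'|(|\omega\omega'|+M^2)}}.\tag{19}
$$

Each boson line is $(2\pi J/N)/(|\omega|+v_F^2p^2/E)$. The factor $F$ vanishes unless $\omega\omega'<0$. Let $x$ be the ratio of the smaller frequency to the larger, so that $F^2/|\omega\omega'|=4x$. There are four equivalent frequency sectors. The integral over the overall frequency is logarithmic between $M$ and $E$, and yields

$$
JV_2=-\kappa\,\frac EN\,M^2\ln\frac EM,\tag{20}
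$$

$$
\kappa=\frac{(3n-2)\sin^2\theta}{16\pi^3}\int_0^1\!dx\int\!\frac{x\,ds\,ds'}{(1+s^2)(x+s'^2)(1-x+s^2+s'^2+2ss'\cos\theta)}>0.
$$

The estimate (15) is therefore attained at two loops, and the lower limit $E/N$ in Eq. (12) is sharp up to logarithms.

For $n\ge2$, rotational invariance gives $\chi_\perp^{-1}(0)=V'(\phi)/\phi$, which vanishes in equilibrium. Equation (20) contributes $-4\pi\kappa(\Gamma E/N^2)\ln(E/M)$ to this quantity.

Now evaluate the same self-energy at a static wavevector of generic direction, with $v_Fq=E/N\gg M$. The wavevector merely shifts the variables integrated in Eq. (19). However, no fermion line now sits at the hot spot, so $M$ no longer cuts off the logarithm.

The remaining cutoffs are $c^2q^2/\Gamma$, the energy shift $M^2/v_Fq$, and $r_\parallel/\Gamma$. All are at most of order $\omega_0=\max(E/N^2,\,NM^2/E)$. The diagram has a definite sign, so subtracting its value at $q=0$ gives

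$$
\chi_\perp^{-1}(\mathbf q)\le-\frac{\Gamma E}{N^2}\left[4\pi\kappa\ln\frac{M}{\omega_0}-O(1)\right].\tag{21}
$$

The bare stiffness is included in the $O(1)$ term. One-loop terms, of order $\Gamma M/N$ up to logarithms, are smaller.

For $E/N^2\ll M\ll E/N$ the right side is negative, which signals an instability of commensurate order to modulation. Unlike Sec. IV, this conclusion requires two assumptions that I have not established. The strongly coupled region $\omega\lesssim E/N^2$ must contribute only $O(1)$ to the bracket. The local vertex must also be adequately treated at lowest order in the running $\hat u$.

### B. Nested limit

For $n=3$, $N=8$ and $\mathbf v_{1,2}=(v,\pm1)$ with $v\to0$, Ref. [7] finds the low-energy propagator

$$
D^{-1}=|\omega|+c_*(|q_x|+|q_y|),\qquad c_*^2=\frac v8\ln\frac{c_*}{v},
$$

in units where $\Gamma=1$. Each further boson loop costs at most a factor $v/c_*$, up to logarithms. The sign of the cubic term tests whether this fixed point is stable against a small uniform $M$.

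The leading energy follows by replacing $|\omega|$ with $|\omega|\rho_\alpha$. The sum rule (7) needs momenta $|q_x|\sim M/v$, but the weight $w$ now falls off at $|q_x|\sim M/c_*$. The term linear in $\delta$ therefore survives.

In the strip $\omega\sim q_y\sim M$, $M/c_*\ll|q_x|\ll M/v$, two pairs have $t=M^2/s^2$, with $s^2=\omega^2+q_y^2$. The integral of $1/c_*|q_x|$ over $q_x/2\pi$ is $\ln(c_*/v)/\pi c_*$. The term $h(w\delta)$ has no such logarithm. Adding the strip along the other axis and subtracting the $M^2$ term gives

$$
V_3=\frac{\ln(c_*/v)}{2\pi^3c_*}\sum_\alpha\int_0^\infty s^2ds\,\big[(1+4t)^{\pm1/2}-1\mp2t\big].
$$

The integral is $-8|M|^3/3$ for the longitudinal mode and $16|M|^3/3$ for each transverse mode. Hence

$$
V_3=+\frac{32}{\pi^3}\,\frac{c_*}{v}\,|M|^3,\tag{22}
$$

with relative corrections of order $1/\ln(1/v)$, and apart from the slow renormalizations of Ref. [7]. This fixed point passes the test, and $M$ grows linearly with the distance from it. The large-$N$ and nested limits thus give cubic terms of opposite sign.

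## VI. Unresolved Issues

The sum rule, the sign of the one-loop term, and the bound (14) are exact statements. Control of the higher orders rests on diagrammatic power counting, as in Refs. [5–7], and not on a convergence proof.

The first-order transition is derived for large $N$ and weak quartic coupling. I have not shown that $N=8$ is large enough. If it is, Eqs. (11) and (22) suggest a quantum tricritical point as the hot spots approach nesting. Simulations like those of Ref. [8], performed at small $u$ and $\theta\simeq\pi/2$ with several values of $N$, could test this together with Eqs. (17) and (18).

For fixed-length spins, Eq. (21) is conditional, and it does not identify the state which replaces weak commensurate order. Finally, the calculation is for a clean metal. Impurity scattering at a rate above $M_*$ should cut off the cubic term, and this must be considered before comparing with doped cuprates.
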